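# Linked fates for bounded-ambiguity NP: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carleton, Chavrimootoo, Hemaspaandra, Narváez, Taliancich and Welsh prove that $\mathrm P=\mathrm{UP}_{\le f(n)}$ if and only if $\mathrm P=\mathrm{UP}_{\le f(n^k)+O(1)}$, for every nondecreasing $f$. They also state an oracle theorem saying that no larger increase in ambiguity is possible in all relativized worlds. We give a shorter proof of the first theorem at full strength. We show that the oracle theorem is false as stated: relative to every oracle, $\mathrm P=\mathrm{UP}_{\le\log\log n}$ implies $\mathrm P=\mathrm{UP}_{\le O(\log\log n)}$. It becomes true when its additive constant is replaced by a multiplicative one. We prove this version from scratch, using one counting lemma and a construction with two cases. The corrected hypothesis is also necessary whenever the smaller ambiguity bound is polynomially bounded and efficiently computable.

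## 1. Background and results

A *bound* is a nondecreasing function $f:\mathbb N\to[1,\infty)$. We write $\mathrm{UP}[f]$ for $\mathrm{UP}_{\le f(n)}$, the class of languages accepted by nondeterministic polynomial-time machines with at most $f(|x|)$ accepting paths on each input $x$. Thus $\mathrm{UP}=\mathrm{UP}[1]$. A statement holds *robustly* if it holds relative to every oracle. As in [3], $\log z$ inside a bound means $\log_2\max(2,z)$.

### Previous work

Watanabe [9] proved that $\mathrm P=\mathrm{UP}$ implies $\mathrm P=\mathrm{UP}[k]$ for every constant $k$; see also [6, Chapter 2]. Rackoff [7] gave an oracle with $\mathrm P=\mathrm{UP}\ne\mathrm{NP}$. As reported in [3], a construction of Fortnow and Rogers [5] gives an oracle with $\mathrm P=\mathrm{UP}\ne\mathrm{UP}[n]$.

The main result of Carleton et al. [3] has a positive half and a negative half. We know of no other treatment of either in this generality. The positive half is the following.

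**Theorem 1** ([3, Theorem 3.8]). *For every bound $f$ and every integer $k\ge1$, robustly,*
$$\mathrm P=\mathrm{UP}[f(n)]\iff \mathrm P=\mathrm{UP}[f(n^k)+O(1)].$$

The negative half asserts that Theorem 1 is optimal.

**Statement O** ([3, Theorem 3.10]). *Let $f_1,f_2$ be bounds such that*

- *(a) $f_2(n)\le 2^{n^{O(1)}}$;*
- *(b) $f_1(n)\le f_2(n)$ for all $n$;*
- *(c) for all integers $j\ge0$ and $k\ge1$, we have $f_2(n)>f_1(n^k)+j$ for infinitely many $n$.*

*Then there is an oracle $B$ with $\mathrm P^B=\mathrm{UP}^B[f_1]\subsetneq\mathrm{UP}^B[f_2]$. It is recursive if $\lfloor f_1\rfloor$ and $\lfloor f_2\rfloor$ are computable.*

### What is new

**A shorter proof of Theorem 1 (Section 2).** The proof in [3] uses a separate padding theorem, followed by an argument with two auxiliary languages and three machines. We keep only the first of those languages and observe that it already isolates the least accepting path. The padding is absorbed into the pairing function.

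**A counterexample to Statement O (Section 3).** Statement O cannot be proved as written, because it is false. Call a bound $f$ *constructible* if the map $1^n\mapsto1^{\lfloor f(n)\rfloor}$ is computable in polynomial time.

**Theorem 2.** *For every constructible bound $f$ and every integer $k\ge1$, robustly,*
$$\mathrm P=\mathrm{UP}[f(n)]\iff\mathrm P=\mathrm{UP}[O(f(n^k))].$$
*In particular, Statement O fails for $f_1(n)=\log\log n$ and $f_2(n)=2\log\log n$.*

**A corrected oracle theorem with a short proof (Section 4).**

**Theorem 3.** *Let $f_1,f_2$ be bounds such that $f_2(n)\le2^{n^{O(1)}}$ and*

- *(c′) for every integer $k\ge1$, we have $f_2(n)>k\,f_1(n^k)$ for infinitely many $n$.*

*Then there is an oracle $B$ with $\mathrm P^B=\mathrm{UP}^B[f_1]\subsetneq\mathrm{UP}^B[f_2]$. It is recursive if $\lfloor f_1\rfloor$ and $\lfloor f_2\rfloor$ are computable.*

Theorem 3 does not assume constructibility, and it allows superpolynomial $f_1$. It gives Statement O verbatim when $f_1$ is, for example, constant, $(\log n)^\varepsilon$, $n^\varepsilon$ or $n^{\log n}$. For constructible $f_1$, it gives every instance of Statement O that is true (Section 5).

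The argument offered for Statement O in [3] uses a PSPACE-complete base oracle, a theorem of Hartmanis and Hemachandra on robustly complementary machines, three families of requirements, and a detour through $\mathrm{NP}\cap\mathrm{coNP}$. Our proof avoids this machinery. No proof below relies on an external result.

### Sources of the ideas

The language $S$ in Section 2 and the use of padding come from [3]. Guessing a sorted list of accepting paths comes from the proof of Watanabe's theorem in [6].

Diagonalizing against oracle machines, and coding computations into the oracle, go back to Baker, Gill and Solovay [1]. The strategy of either destroying a machine's promise or coding its answers is used, for example, by Ehrmanntraut, Egidy and Glaßer [4].

Combining accepting paths to violate an ambiguity bound is a standard way to separate bounded-ambiguity classes; compare Beigel [2]. Lemma 4 is in the spirit of Spakowski and Tripathi's counting argument for nested unambiguous machines [8], but allows arbitrary ambiguity.

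### Conventions

Words are binary. Larger alphabets can be recoded without shortening inputs. Computation paths have unique encodings, ordered lexicographically. When a machine guesses an object, it produces each candidate on exactly one branch. Malformed inputs are rejected.

For every bound $f$ we have $\mathrm P\subseteq\mathrm{UP}\subseteq\mathrm{UP}[f]$. If $g(n)\le f(n)$ for all large $n$, then $\mathrm{UP}[g]\subseteq\mathrm{UP}[f]$, by table lookup on short inputs. These facts give the right-to-left directions of Theorems 1 and 2. Sections 2 and 3 hold unchanged relative to any oracle.

## 2. Proof of Theorem 1

It suffices to show, for every bound $f$, that
$$\mathrm P=\mathrm{UP}[f(n)]\ \Longrightarrow\ \mathrm P=\mathrm{UP}[f(n^2)+1].$$
Applying this $i$ times reaches the bound $f(n^{2^i})+i$, which is at least $f(n^k)+j$ once $i\ge\max(j,k)$.

Assume $\mathrm P=\mathrm{UP}[f]$, and let $N$ accept $L$ with at most $f(n^2)+1$ accepting paths. Use a pairing function padded so that $|\langle x,p\rangle|\ge|x|^2$, and put
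$$S=\{\langle x,p\rangle : p\text{ is an accepting path of }N(x)\text{, but not the least one}\}.$$
To accept $S$, check that $p$ is accepting and guess a smaller accepting path. At most $f(|x|^2)\le f(|\langle x,p\rangle|)$ guesses succeed, so $S\in\mathrm{UP}[f]=\mathrm P$.

To accept $L$, guess an accepting path $p$ with $\langle x,p\rangle\notin S$. Only the least accepting path qualifies, so $L\in\mathrm{UP}=\mathrm P$. ∎

## 3. Proof of Theorem 2

We replace the single path $p$ by a list of paths. Assume $\mathrm P=\mathrm{UP}[f]$ and let $r=\lfloor f\rfloor$, so that $\mathrm{UP}[r]=\mathrm{UP}[f]$. We show by induction that $\mathrm P=\mathrm{UP}[cr]$ for every integer $c\ge1$.

Suppose this holds for $c$, and let $N$ accept $L$ with at most $(c+1)r(n)$ accepting paths. A *list for $x$* is a strictly increasing sequence of exactly $r(|x|)$ accepting paths of $N(x)$. Since $f$ is constructible, lists have polynomial length and can be recognized in polynomial time.

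1. Let $S$ consist of the pairs $\langle x,W\rangle$ such that $W$ is a list for $x$ and some accepting path outside $W$ is smaller than the last entry of $W$. To accept $S$, check $W$ and guess that path. At most $c\,r(|x|)\le c\,r(|\langle x,W\rangle|)$ accepting paths lie outside $W$. Hence $S\in\mathrm{UP}[cr]=\mathrm P$.

2. Let $R$ be the set of $x$ on which $N$ has at least $r(|x|)$ accepting paths. To accept $R$, guess a list $W$ for $x$ with $\langle x,W\rangle\notin S$. Only the list of the $r(|x|)$ least accepting paths qualifies. Hence $R\in\mathrm{UP}=\mathrm P$.

3. To accept $L$, accept outright if $x\in R$, and otherwise run $N(x)$. This machine has at most $r(|x|)$ accepting paths. Hence $L\in\mathrm{UP}[r]=\mathrm P$.

This completes the induction. Since $f\le2r$, we get $\mathrm P=\mathrm{UP}[cf]$ for every $c$. Theorem 1, applied to $cf$, gives $\mathrm P=\mathrm{UP}[cf(n^k)]$.

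Finally, take $f_1(n)=\log\log n$, which is constructible, and $f_2=2f_1$. Conditions (a) and (b) clearly hold. Condition (c) holds because, for fixed $j,k$ and all large $n$,
$$f_1(n^k)+j=\log\log n+\log_2k+j<2\log\log n.$$
Yet every oracle $B$ with $\mathrm P^B=\mathrm{UP}^B[f_1]$ also has $\mathrm P^B=\mathrm{UP}^B[f_2]$. So Statement O fails. ∎

*Remark.* One gap in [3] is in the first claim of its Appendix A.3. That claim asserts that each language in $\mathrm{UP}^B[f_1]$ has a machine that respects the bound $f_1$ under every oracle. The machine exhibited is told to imitate $N_i^B$ whatever its actual oracle is, but it then has no access to $B$.

## 4. Proof of Theorem 3

We make $\mathrm{UP}^B[f_1]$ easy by writing the answers of its machines into $B$. We diagonalize against $\mathrm P^B$ by hiding one word in $B$. The only difficulty is that the coded answers, which may depend on other coded answers, might reveal the hidden word. The following lemma rules this out.

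### 4.1 Few accepting paths imply low sensitivity

Let $U$ be a finite set, and write $X+y$ for $X\cup\{y\}$. Call a Boolean function $g$ on the subsets of $U$ *$(m,\sigma)$-stable* if, for every $X\subseteq U$ with $|X|<m$, at most $\sigma$ elements $y\in U$ satisfy $g(X+y)\ne g(X)$.

**Lemma 4.** *Let $(B_X)_{X\subseteq U}$ be a family of oracles, $N$ a nondeterministic oracle machine, $x$ an input, and $a,m,t,\sigma$ positive integers. Suppose that:*

- *for every $X$, each path of $N^{B_X}(x)$ makes at most $t$ queries;*
- *for each word $w$ so queried, the predicate "$w\in B_X$" is an $(m,\sigma)$-stable function of $X$;*
- *$N^{B_X}(x)$ has at most $a$ accepting paths whenever $|X|\le m$.*

*Then "$N^{B_X}$ accepts $x$" is an $(m-a,\,4a^2t\sigma)$-stable function of $X$.*

*Proof.* Let a path record both its nondeterministic choices and the oracle answers it receives. Call it *valid at $X$* if those answers agree with $B_X$. The validity of a fixed path depends on at most $t$ predicates, each $(m,\sigma)$-stable, so it is $(m,t\sigma)$-stable.

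Fix $X$ with $|X|<m-a$. If $N$ accepts at $X$, fix an accepting path valid at $X$. Any $y$ that changes the outcome must invalidate this path, so there are at most $t\sigma$ such $y$.

Now suppose that $N$ rejects at $X$. Let $Z$ be the set of $y$ for which it accepts at $X+y$, and assume $Z\neq\emptyset$. For each $y\in Z$ fix an accepting path $\pi_y$ valid at $X+y$. This path is not valid at $X$.

Draw $y_0,\dots,y_a$ independently and uniformly from $Z$. For each ordered pair $i\ne j$ consider two bad events.

1. $\pi_{y_j}=\pi_{y_i}$. In this event, adding $y_j$ to $X$ changes the validity of $\pi_{y_i}$.
2. When the draws with index other than $i$ are added to $X+y_i$ in order of index, the addition of $y_j$ changes the validity of $\pi_{y_i}$.

Condition on all draws except $y_j$. Each event then requires $y_j$ to change the validity of a fixed path at a fixed set of size at most $|X|+a<m$. So each has probability at most $t\sigma/|Z|$.

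If no bad event occurred, then $\pi_{y_0},\dots,\pi_{y_a}$ would be $a+1$ distinct accepting paths, all valid at $X\cup\{y_0,\dots,y_a\}$. That set has size at most $m$, so this is impossible. The union bound therefore gives $1\le2a(a+1)\,t\sigma/|Z|$, and so $|Z|\le4a^2t\sigma$. ∎

### 4.2 The construction

Let $M_1,M_2,\dots$ and $N_1,N_2,\dots$ be standard effective enumerations of the clocked deterministic and nondeterministic polynomial-time oracle machines. Under every oracle, $M_i$ and $N_i$ run for at most $|x|^i+i$ steps on input $x$. Fix an integer $b\ge1$ with $f_2(n)\le2^{n^b}$ for all large $n$.

The oracle contains two kinds of words.

- *Data words* begin with 0. They come from the pairwise disjoint sets $U_n=\{0u:|u|=n^{b+1}\}$.
- *Code words* begin with 1. They have the form $\operatorname{code}(i,x)=1^i\,0\,x\,1\,0^{(|x|^i+i)^2}$ with $i\ge1$.

A code word determines $i$ and $x$, and $N_i(x)$ runs for fewer than $\sqrt{|\operatorname{code}(i,x)|}$ steps. The separating language will be
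$$T=\{0^n:B\cap U_n\ne\emptyset\}.$$

We build $B$ in rounds. At the start of a round, $B$ is fixed on all words of length less than some $\ell$. We also have a finite set $I$ of indices of machines being coded, and the index $s$ of the next deterministic machine to defeat. Initially $\ell=0$, $I=\emptyset$ and $s=1$.

**Parameters of a round.** Put $D=s+b$. Choose the least $n\ge\max(\ell,2)$ for which the numbers
$$h=n^{2^D},\qquad a=\lfloor f_1(h)\rfloor,\qquad m=\lfloor f_2(n)\rfloor$$
satisfy
$$h>\max(n^s+s,\ n^{b+1}+1),\qquad m>Da,\qquad |U_n|>h\,(4a^2h)^D.\tag{1}$$

Such an $n$ exists. The first inequality holds for all large $n$, since $2^D>\max(s,b+1)$. By (c′) with $k=2^D$, infinitely many $n$ satisfy $m\ge2^Da>Da$. For large such $n$ we have $a\le m\le2^{n^b}$. Thus $h(4a^2h)^D\le2^{O(n^b)}$, with $D$ fixed, whereas $|U_n|=2^{n^{b+1}}$.

**Candidate extensions.** For each $X\subseteq U_n$ define a set $B_X$ of words of length less than $h$. Below length $\ell$ it agrees with $B$. For $\ell\le|w|<h$, put $w$ into $B_X$ exactly when

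- $w\in X$, or
- $w=\operatorname{code}(i,x)$ with $i\in I$, and $N_i^{B_X}$ accepts $x$.

This is a valid recursion on $|w|$, because $N_i(x)$ queries only words shorter than its code word. To *commit to $X$* means to make $B$ agree with $B_X$ below length $h$ and to set $\ell:=h$.

**Case 1: some coded machine can be made too ambiguous.** Suppose there are $X\subseteq U_n$ with $|X|\le m$, an index $i\in I$, and an input $x$ with $|\operatorname{code}(i,x)|<h$, such that $N_i^{B_X}(x)$ has more than $f_1(|x|)$ accepting paths. Take the first such triple, commit to $X$, and delete $i$ from $I$. All queries of $N_i(x)$ are shorter than $h$, so the violation is permanent.

**Case 2: otherwise.** We defeat $M_s$ using the following claim.

**Claim.** *For $0\le d\le D$ and every word $w$ with $|w|<n^{2^d}$, the predicate "$w\in B_X$" is $(m-da,\ (4a^2h)^d)$-stable.*

*Proof.* We use induction on $d$. The words of $U_n$ are longer than $n$, so below length $n$ the set $B_X$ does not depend on $X$. This settles $d=0$.

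Let $d<D$ and $|w|<n^{2^{d+1}}$. Unless $|w|\ge\ell$ and $w=\operatorname{code}(i,x)$ with $i\in I$, the predicate is either constant or "$w\in X$", and at most one $y$ changes it.

In the remaining case the predicate is "$N_i^{B_X}$ accepts $x$". This computation runs for fewer than $\sqrt{|w|}<n^{2^d}$ steps. So each path makes at most $h$ queries, all covered by the induction hypothesis. Since Case 1 fails and $f_1(|x|)\le f_1(h)$, there are at most $a$ accepting paths whenever $|X|\le m$. Apply Lemma 4 with $t=h$, $\sigma=(4a^2h)^d$, and $m-da$ in place of $m$. ∎

By (1), $M_s^{B_\emptyset}(0^n)$ makes fewer than $h$ queries, all shorter than $h$. Since $m-Da>0$, the Claim with $d=D$ applies at $X=\emptyset$. For each query, at most $(4a^2h)^D$ elements $y\in U_n$ make $B_{\{y\}}$ answer it differently from $B_\emptyset$. By the last inequality of (1), some $y\in U_n$ changes none of the answers. Take the least such $y$. Then $M_s(0^n)$ has the same outcome under $B_\emptyset$ and $B_{\{y\}}$.

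If it accepts, commit to $\emptyset$. If it rejects, commit to $\{y\}$. Either way $M_s^B$ is permanently wrong about whether $0^n\in T$. End the round by adding $s$ to $I$ and then increasing $s$ by one.

### 4.3 Verification

Each round increases $\ell$, so $B$ is defined on all words. Case 1 shrinks the finite set $I$, so Case 2 occurs infinitely often. Hence every $M_s$ is defeated, and every index enters $I$ exactly once.

**$T\in\mathrm{UP}^B[f_2]\setminus\mathrm P^B$.** No $M_s^B$ decides $T$. Different rounds use different values of $n$, and a round with parameter $n$ adds at most $\lfloor f_2(n)\rfloor$ data words, all in $U_n$. So the machine that on input $0^n$ guesses an element of $B\cap U_n$ has at most $f_2(n)$ accepting paths.

**$\mathrm{UP}^B[f_1]\subseteq\mathrm P^B$.** Suppose $N_i^B$ has at most $f_1(|x|)$ accepting paths on every input $x$. Once $i$ enters $I$ it is never deleted, since a deletion would witness a violation of this bound. Therefore, for all but finitely many $x$,
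$$N_i^B\text{ accepts }x\iff\operatorname{code}(i,x)\in B.$$
For fixed $i$ the code word is computable in polynomial time, so $L(N_i^B)\in\mathrm P^B$.

**Recursiveness.** The construction uses $f_1$ and $f_2$ only through their floors. If these are computable, each round consists of a terminating search for $n$ followed by finite computations. So $B$ is recursive. This proves Theorem 3. ∎

## 5. How much of Statement O is true

Say that a bound $f$ *doubles under padding* if there are integers $j\ge0$ and $k\ge1$ with $2f(n)\le f(n^k)+j$ for all large $n$. Bounded functions have this property. So do $(\log n)^\varepsilon$ and $n^\varepsilon$ for every $\varepsilon>0$, and $n^{\log n}$. The function $\log\log n$ does not.

**Corollary 5.** *Let $f_1$ be a bound.*

1. *If $f_1$ doubles under padding, then Statement O holds for $f_1$ and every $f_2$.*
2. *If $f_1$ is constructible and does not double under padding, then Statement O fails for $f_2=2f_1$.*
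3. *Suppose $f_1$ is constructible or doubles under padding, and let $f_2\le2^{n^{O(1)}}$ be a bound. Then the implication $\mathrm P=\mathrm{UP}[f_1]\Rightarrow\mathrm P=\mathrm{UP}[f_2]$ holds robustly if and only if $f_2(n)=O(f_1(n^k))$ for some $k$.*

*Proof.* Since $f_1$ is nondecreasing, (c′) fails exactly when $f_2(n)=O(f_1(n^k))$ for some $k$.

Suppose $f_1$ doubles under padding, with constants $j$ and $k$. Induction on $e$ gives
$$2^ef_1(n)\le f_1(n^{k^e})+(2^e-1)j$$
for all large $n$. So if (c′) fails, then (c) fails. Part 1 now follows from Theorem 3.

For part 2, the pair $(f_1,2f_1)$ satisfies (a) and (b), and (c) says precisely that $f_1$ does not double under padding. Theorem 2 shows that the asserted oracle does not exist.

In part 3, "only if" is Theorem 3. For "if", use Theorem 2 when $f_1$ is constructible. When $f_1$ doubles under padding, (c) fails as shown above, and Theorem 1 applies. ∎

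Taking $f_1=1$ in Theorem 3 and applying Theorem 1 also recovers [3, Theorem 3.2] in full. That result, derived in [3] from Statement O, says that for every unbounded nondecreasing $f\le2^{n^{O(1)}}$ there is an oracle relative to which $\mathrm P=\mathrm{UP}[O(1)]\subsetneq\mathrm{UP}[f]$, and that the oracle is recursive if $\lfloor f\rfloor$ is computable.

The instances of Statement O that we do not decide are those where (c) holds, (c′) fails, and $f_1$ neither is constructible nor doubles under padding.
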